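\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Module braces: orders of elements and Ulm invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $D$ a principal ideal domain in which $p$ is prime. Del Corso, extending results of Featherstonhaugh--Caranti--Childs and of Bachiller, showed that the two groups of a $D$-brace of $p$-power order have equally many elements of each order when the $D$-rank is less than $p-1$. We determine all the $D$-modules for which this conclusion holds. Apart from an explicit borderline family, they are those in which any two consecutive Ulm invariants have sum less than $p-1$. For odd $p$ their rank is unbounded.

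We also determine the modules on which every $D$-brace preserves the order of each single element. The sufficient condition extends to braces over any commutative ring, and to skew braces whose additive group is a regular $p$-group in the sense of P.~Hall.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{skew brace} \cite{GV17} is a set $N$ carrying two group structures, the \emph{additive} group $(N,+)$ and the \emph{multiplicative} group $(N,\circ)$, such that each map
$$\gamma_x\colon y\mapsto -x+x\circ y$$
is an automorphism of $(N,+)$. When $(N,+)$ is abelian one obtains Rump's \emph{braces} \cite{Rum07}, whose basic examples are the radical rings with $x\circ y=x+y+xy$. If moreover $(N,+)$ is a module over a ring $R$ and all the $\gamma_x$ are $R$-linear, then $N$ is called a \emph{module brace}, or an \emph{$R$-brace} \cite{DC22}.

How far the two groups can differ is a basic question about these structures. It governs the possible types of the Hopf--Galois structures on a Galois extension (see the appendix to \cite{SV18}), and it enters the study of groups of units of rings \cite{DCS24}.

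For braces of order a power of a prime $p$, the known results depend on the rank. Featherstonhaugh, Caranti and Childs \cite[Theorem~1]{FCC12} proved that if $(N,+)$ has rank $<p-1$ and $(N,\circ)$ is abelian, then the two groups are isomorphic. Bachiller \cite[Theorem~2.5]{Bac16} showed, under the same bound and for arbitrary $(N,\circ)$, that every element has the same order in both groups. Del Corso \cite[Theorem~4.1]{DC22} extended this to $D$-braces of $D$-rank $<p-1$, where $D$ is a principal ideal domain (PID) in which $p$ is prime.

The bound on the rank may also be imposed on the multiplicative group. This is due to Caranti and Del Corso \cite[Theorem~2.2]{CDC22} for $\Z$-braces, and to Del Corso and Stefanello \cite[Theorem~3.5]{DCS24} for commutative radical $D$-algebras. In both cases the hypothesis forces the additive rank to be $<p-1$. Orders are also preserved on the elementary abelian group of rank $p-1$ (see \cite[Corollary~2.12]{CDC22}, where this case is credited to Crespo), while other groups of rank $p-1$ give counterexamples \cite[Proposition~2.10]{CDC22}.

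In this paper we replace the bound on the rank by a condition which is necessary as well as sufficient. A $D$-module of $p$-power order can be written as
$$N\cong\bigoplus_{c\ge1}(D/p^cD)^{m_c}.$$
The $m_c$ are its \emph{Ulm invariants}, and their sum is its $D$-rank. We call $N$ \emph{sparse} if
$$m_c+m_{c+1}<p-1\qquad\text{for all }c\ge1,$$
and \emph{borderline} if $m_1=p-1$, $m_2=0$, and this inequality holds for all $c\ge2$. Our main result is the following (Theorem~\ref{teo:main}).

\begin{theo*}
The two groups of every $D$-brace on $N$ have the same number of elements of each order if and only if $N$ is sparse or borderline. The same modules are characterised by the property that every $D$-brace on $N$ with abelian multiplicative group satisfies $(N,\circ)\cong(N,+)$.

Every $D$-brace on $N$ preserves the order of each element if and only if $N$ is sparse or $N\cong(D/pD)^{p-1}$.
\end{theo*}

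A module of rank $<p-1$ is sparse, so this contains the theorems of \cite{FCC12,Bac16,DC22}. For odd $p$ there are sparse modules of every rank. For instance, if $p\ge5$, any direct sum of cyclic $p$-groups of pairwise distinct orders is a sparse $\Z$-module. To our knowledge the theorem is new already for $D=\Z$, even for commutative radical rings.

As in the papers quoted above, we start from the expansion of the $p$-th power of $a$ in $(N,\circ)$ in terms of $\gamma_a-1$, and we use that $\gamma_a$ is unipotent. The additional input is that the order of $\gamma_a$ divides the multiplicative order of $a$. On a sparse module, an automorphism $g$ of order $p^k$ turns out to satisfy $p^k(g-1)=0$. This is what prevents cyclic factors of very different orders from acting together. The argument does not need $(N,+)$ to be abelian, and it gives a theorem for skew braces as well (Theorem~\ref{teo:skew}).

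Section~\ref{sec:tools} collects what we need on skew braces and regular $p$-groups. Section~\ref{sec:sparse} introduces sparse modules and groups, and contains the examples showing that our conditions are necessary. In Section~\ref{sec:results} we state the two theorems and derive their corollaries. The theorems are proved in Sections~\ref{sec:proofskew} and~\ref{sec:proofmain}.

\section{Skew braces and regular $p$-groups}\label{sec:tools}

\subsection{Powers in a skew brace}
Let $N$ be a skew brace. The gamma function $\gamma\colon(N,\circ)\to\Aut(N,+)$ is a homomorphism, and $x\circ y=x+\gamma_x(y)$. Hence a $\gamma(N)$-invariant subgroup of $(N,+)$ is also a subgroup of $(N,\circ)$. We write $n_\circ a$ for the $n$-th power of $a$ in $(N,\circ)$, and we put
$$P_N=(N,+)\rtimes\gamma(N).$$
Semidirect products are written multiplicatively, with $gag^{-1}=g(a)$. If $N$ has $p$-power order, then $P_N$ is a $p$-group. Since $(a\gamma_a)(b\gamma_b)=(a\circ b)\gamma_{a\circ b}$, we have
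\begin{equation}\label{eq:hol}
n_\circ a=0\iff(a\gamma_a)^n=\gamma_a^n .
\end{equation}

Suppose that $(N,+)$ is abelian. For an automorphism $g$ put $\nu_k(g)=1+g+\dots+g^{p^k-1}$. Then $(ag)^{p^k}=g^{p^k}$ means $\nu_k(g)a=0$, and $(p^k)_\circ a=\nu_k(\gamma_a)a$. Writing $\delta_a=\gamma_a-1$, we get the formula
\begin{equation}\label{eq:power}
p_\circ a=pa+\sum_{j=1}^{p-2}\binom{p}{j+1}\delta_a^j a+\delta_a^{p-1}a .
\end{equation}

\begin{lemma}\label{lemma:flag}
Let $V$ be an $R$-module of $p$-power order on which a finite $p$-group $\Gamma$ acts $R$-linearly. Then $V$ has a composition series $V=V_0\supset\dots\supset V_l=0$ such that $(g-1)V_i\subseteq V_{i+1}$ for all $g\in\Gamma$ and $i<l$.
\end{lemma}
\begin{proof}
The subgroups $V,[V,\Gamma],[V,\Gamma,\Gamma],\dots$ are $R$-submodules, and they reach $0$ because $V\rtimes\Gamma$ is nilpotent. Refine this chain to a composition series.
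\end{proof}

\subsection{Regular $p$-groups}
We put $[M,{}_0Q]=M$ and $[M,{}_{j+1}Q]=[[M,{}_jQ],Q]$. For a finite $p$-group $G$, let $\Omega_k(G)$ be the subgroup generated by the elements of order dividing $p^k$, and $\mho_k(G)$ the subgroup generated by the $p^k$-th powers.

The word \emph{regular} is always used in the sense of Hall \cite{Hal34}: $G$ is regular if $x^py^p\equiv(xy)^p$ modulo $\mho_1(\langle x,y\rangle')$ for all $x,y\in G$. Abelian $p$-groups, $p$-groups of class $<p$ and groups of exponent $p$ are regular, and so are the subgroups and quotients of a regular group. We need the following classical facts \cite[III, \S10]{Hup67}.
\begin{enumerate}[label=(R\arabic*)]
\item If $G$ is regular, then $\Omega_k(G)=\{x: x^{p^k}=1\}$, $\mho_k(G)=\{x^{p^k}:x\in G\}$, and $|G:\mho_k(G)|=|\Omega_k(G)|$.
\item If $G$ is regular, then $x^{p^k}=y^{p^k}$ if and only if $(x^{-1}y)^{p^k}=1$.
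\item If $|G:\mho_1(G)|<p^p$, then $G$ is regular.
\end{enumerate}
By (R1) and (R2), in a regular group
\begin{equation}\label{eq:root}
x^p\in\mho_{c+1}(G)\iff x\in\Omega_1(G)\mho_c(G).
\end{equation}

Let $X=\langle a,g\rangle$ be any finite $p$-group, let $A$ be the normal closure of $a$ in $X$, and put $A_j=[A,{}_jX]$. As $X/A$ is cyclic, for $j\ge1$ the group $A_j$ is the $(j+1)$-st term of the lower central series of $X$. So the Hall--Petrescu formula \cite[III.9.4]{Hup67} gives
\begin{equation}\label{eq:HP}
(ag)^p\equiv a^pg^p\pmod{\mho_1(A_1)A_{p-1}}.
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lemma:comm}
Let $M$ and $Q$ be normal subgroups of a finite $p$-group, with $M$ regular. Then $[\mho_k(M),Q]=\mho_k([M,Q])$.
\end{lemma}
\begin{proof}
Both sides are normal subgroups, and the hypotheses pass to quotients. So it suffices to show that one side is trivial exactly when the other is. The left side is trivial if and only if $x^{p^k}=(y^{-1}xy)^{p^k}$ for all $x\in M$ and $y\in Q$. By (R2) this means $[x,y]^{p^k}=1$ for all such $x,y$, that is, $[M,Q]\le\Omega_k(M)$.
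\end{proof}

\section{Sparse modules and sparse groups}\label{sec:sparse}

From now on $D$ is a PID in which $p$ is prime, and $K=D/pD$. We assume that $K$ is finite, since otherwise the only $D$-module of $p$-power order is $0$.

For a regular $p$-group $N$ we abbreviate
$$\Omega_k=\Omega_k(N),\qquad\mho_k=\mho_k(N),\qquad U_c=\Omega_1\cap\mho_c .$$
For a skew brace these symbols refer to the additive group. If $N$ is a $D$-module, then $\mho_c=p^cN$, and $U_c$ is a $K$-vector space with
\begin{equation}\label{eq:ulm}
\dim_KU_c/U_{c+1}=m_{c+1}.
\end{equation}

\begin{definition}\label{def:sparse}
Let $P$ be a finite $p$-group, and let $N\trianglelefteq P$ be a regular $p$-group. We say that $N$ is \emph{sparse in $P$} if
$$[U_c,{}_{p-2}P]\le U_{c+2}\qquad\text{for all }c\ge0 .$$
\end{definition}

\begin{lemma}\label{lemma:sparse}
\begin{enumerate}[label=(\roman*)]
\item If $|U_c:U_{c+2}|<p^{p-1}$ for all $c\ge0$, then $N$ is sparse in $P$.
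\item A sparse $D$-module $N$ is sparse in $N\rtimes\Gamma$ for every $p$-subgroup $\Gamma$ of $\Aut_D(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $P$ is nilpotent. In (ii), the space $U_c/U_{c+2}$ has dimension at most $p-2$ by \eqref{eq:ulm}, and Lemma~\ref{lemma:flag} applies.
\end{proof}

\subsection{Three nilpotent algebras}
A commutative nilpotent $D$-algebra is a $D$-brace with abelian multiplicative group, and in it $p_\circ x=(1+x)^p-1$. The first example below is the familiar one of rank $p$ (compare \cite[Example~8]{FCC12}). The second rests on the cyclotomic ring, as do the non-abelian examples of \cite[Section~5]{CDC22}; see also \cite{Den26} for an example on $\Z/9\Z\oplus\Z/3\Z$.

\begin{example}\label{ex:1}
Let $B=tK[t]/t^{p+1}K[t]$. As a module, $B\cong K^p$. Every element satisfies $px=0$, but $p_\circ t=t^p\ne0$.
\end{example}

\begin{example}\label{ex:2}
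Let $c\ge1$ and $1\le s\le p-1$, and put $n=c(p-1)+s$, so that $n\ge p$. Let $\cO=D\otimes_\Z\Z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity, and let $t=\zeta-1$. Then $\cO$ is $D$-free on $1,t,\dots,t^{p-2}$ and $t^{p-1}\cO=p\cO$. In particular $t$ is not a zero divisor. Put $B=t\cO/t^{n+1}\cO$.

The ideal $t^s\cO$ has the $D$-basis $p,pt,\dots,pt^{s-1},t^s,\dots,t^{p-2}$, and $t^n\cO=p^ct^s\cO$. Therefore
$$B\cong\cO/t^n\cO\cong(D/p^{c+1}D)^s\oplus(D/p^cD)^{p-1-s}$$
as $D$-modules. If $x\in B$ and $px=0$, then $p_\circ x=x^p\in xt^{p-1}\cO=px\cO=0$. On the other hand $p_\circ t=\zeta^p-1=0$, while $pt\neq0$ in $B$ because $n\ge p$. So $(B,\circ)$ has more elements of order $p$ than $(B,+)$.
\end{example}

\begin{example}\label{ex:3}
Let $c\ge1$. Take the direct product of the algebra of Example~\ref{ex:1} and of $D/p^cD$ with zero multiplication. The $D$-submodule generated by $(t^p,-p^{c-1})$ is an ideal, and the quotient is isomorphic to $K^{p-1}\oplus D/p^cD$ as a module. In this quotient $pt=0$ and $p_\circ t\ne0$.
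\end{example}

\begin{lemma}\label{lemma:summand}
A $D$-module of $p$-power order which is neither sparse nor borderline has a direct summand isomorphic to the module of Example~\ref{ex:1} or to one of the modules of Example~\ref{ex:2}.
\end{lemma}
\begin{proof}
Call $c\ge1$ bad if $m_c+m_{c+1}\ge p-1$. If some bad $c$ has $m_{c+1}\ne0$, we get a summand as in Example~\ref{ex:2}, with $s=\min(m_{c+1},p-1)$.

Suppose that there is no such $c$. A bad $c\ge2$ would have $m_c\ge p-1$, and then $c-1$ would be bad with $m_c\neq0$. So $1$ is the only bad index, and $m_2=0$. As the module is not borderline, $m_1\ge p$.
\end{proof}

\section{Braces with sparse additive group}\label{sec:results}

We can now state our two theorems.

\begin{theo}\label{teo:main}
Let $p$ be a prime, let $D$ be a PID in which $p$ is prime, and let $N$ be a $D$-module of $p$-power order.
\begin{enumerate}[label=(\arabic*)]
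\item The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $N$ is sparse or borderline.
\item For every $D$-brace $(N,+,\circ)$ on the module $N$, the groups $(N,+)$ and $(N,\circ)$ have the same number of elements of each order.
\item For every $D$-brace $(N,+,\circ)$ on the module $N$ with $(N,\circ)$ abelian, $(N,\circ)\cong(N,+)$.
\end{enumerate}
\item The additive and the multiplicative order of each element agree in every $D$-brace on $N$ if and only if $N$ is sparse or $N\cong(D/pD)^{p-1}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{teo:skew}
Let $(N,+,\circ)$ be a skew brace of $p$-power order whose additive group is regular and sparse in $P_N$. Then every element has the same order in $(N,+)$ and in $(N,\circ)$.

This holds in particular if $(N,+)$ is regular and $|U_c:U_{c+2}|<p^{p-1}$ for all $c\ge0$.
\end{theo}

\begin{remark}
The $\Z$-braces on an abelian group $N$ correspond to the simply transitive subgroups of $\Hol(N)$ \cite[Theorem~4.2]{GV17}. So, for a finite abelian $p$-group $N$, every abelian simply transitive subgroup of $\Hol(N)$ is isomorphic to $N$ if and only if $N$ is sparse or borderline. This is the exact range of validity of the conclusion of \cite[Theorem~1]{FCC12}.
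\end{remark}

\subsection{Module braces over a commutative ring}
Let $R$ be a commutative ring and $N$ an $R$-brace of $p$-power order. The finite ring $R/\Ann_R(N)$ is a product of local rings $R_1,\dots,R_r$, with residue fields $\F_{p^{\lambda_1}},\dots,\F_{p^{\lambda_r}}$, say. Let $N=N_1\oplus\dots\oplus N_r$ be the corresponding decomposition of the module $N$.

\begin{corollary}\label{cor:ring}
Suppose that, for all $i$ and all $c\ge1$, the abelian group $N_i$ has fewer than $\lambda_i(p-1)$ cyclic factors of order $p^c$ or $p^{c+1}$. Then every element of $N$ has the same order in $(N,+)$ and in $(N,\circ)$.
\end{corollary}
\begin{proof}
Each $N_i$ is $\gamma(N)$-invariant, and $U_c(N)=\bigoplus_iU_c(N_i)$. The module $U_c(N_i)/U_{c+2}(N_i)$ has order less than $p^{\lambda_i(p-1)}$, and its composition factors have order $p^{\lambda_i}$. So its length is at most $p-2$. By Lemma~\ref{lemma:flag}, $N$ is sparse in $P_N$, and Theorem~\ref{teo:skew} applies.
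\end{proof}

The results for the whole brace $N$ in \cite[Section~4.3]{DC22} bound ranks. They also either replace the $\lambda_i$ by their greatest common divisor or assume that the $N_i$ are ideals. Neither restriction is needed here.

\subsection{Skew braces of small rank}
The next corollary extends \cite[Theorem~2.2]{CDC22} from braces to all skew braces of $p$-power order. It also contains Kohl's theorem \cite{Koh98} that, for odd $p$, a cyclic multiplicative group forces a cyclic additive group. The first step of the proof follows \cite{CDC22}. The second is a variant of a result of Berkovich recalled in \cite[Remark~2.3]{CDC22}.

\begin{corollary}\label{cor:small}
Let $N$ be a skew brace of $p$-power order. If one of its two groups has no subgroup of order $p^{p-1}$ and exponent $p$, then neither has, and every element has the same order in both.
\end{corollary}
\begin{proof}
Suppose that $E\le(N,+)$ is normal in $P_N$, of order $p^{p-1}$ and exponent $p$. Then $E$ is a subgroup of $(N,\circ)$, and $[E,{}_{p-1}P_N]=1$. By \eqref{eq:HP} and \eqref{eq:hol}, $p_\circ a=0$ for all $a\in E$. So $E$ has exponent $p$ in both groups, against the hypothesis. Hence no such $E$ exists.

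We show by induction on $|M|$ that every $M\le(N,+)$ which is normal in $P_N$ is regular, with $|\Omega_1(M)|\le p^{p-2}$. If $M\ne1$, choose $M_0\trianglelefteq P_N$ of index $p$ in $M$. Then
$$|M:\mho_1(M)|\le p\,|M_0:\mho_1(M_0)|=p\,|\Omega_1(M_0)|\le p^{p-1},$$
so $M$ is regular by (R3). Thus $\Omega_1(M)$ is a normal subgroup of $P_N$ of exponent $p$. Its order is at most $p^{p-2}$, since otherwise it would contain a subgroup $E$ as above.

Taking $M=N$, we may apply Theorem~\ref{teo:skew}. It also shows that each of the two groups has at most $p^{p-2}$ elements of order dividing $p$.
\end{proof}

\begin{remark}
Theorem~\ref{teo:main} concerns the additive group. We do not know whether a brace whose \emph{multiplicative} group is a sparse abelian $p$-group of rank $\ge p-1$ must have its two groups isomorphic.
\end{remark}

\section{Proof of Theorem~\ref{teo:skew}}\label{sec:proofskew}

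In this section groups are written multiplicatively. Until the final proof, $P$ is a finite $p$-group and $N\trianglelefteq P$ is regular and sparse in $P$. Note that $\Omega_k(N/\Omega_j)=\Omega_{k+j}/\Omega_j$.

\begin{lemma}\label{lemma:quot}
For every $j$, the group $N/\Omega_j$ is sparse in $P/\Omega_j$.
\end{lemma}
\begin{proof}
It is enough to treat $j=1$. The preimage in $N$ of $U_c(N/\Omega_1)$ is $W_c=\Omega_2\cap\Omega_1\mho_c$. By \eqref{eq:root}, $W_c=\{x\in N:x^p\in U_{c+1}\}$. Lemma~\ref{lemma:comm} gives
$$\mho_1([W_c,{}_{p-2}P])=[\mho_1(W_c),{}_{p-2}P]\le[U_{c+1},{}_{p-2}P]\le U_{c+3}.$$
Hence $[W_c,{}_{p-2}P]\le W_{c+2}$.
\end{proof}

The heart of the argument is the next lemma.

\begin{lemma}\label{lemma:key}
Let $g\in P$ satisfy $[N,g]\le\Omega_2$, and let $a\in N$. Then
$$(ag)^p=g^p\iff a^p=1 .$$
\end{lemma}
\begin{proof}
We use induction on $|N|$, the case $N=1$ being trivial. Each of the two equalities implies $a\in\Omega_2$. For the second this is clear, and for the first it follows from the inductive hypothesis applied to $N/\Omega_1$. So we may assume $a\in\Omega_2$.

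Then $X=\langle a,g\rangle$ lies in the normal subgroup $Q=C_P(N/\Omega_2)$ of $P$. By Lemma~\ref{lemma:comm}, $[\mho_2,Q]=1$ and $[\mho_1,Q]\le U_1$. Since $N$ is sparse in $P$, we obtain
$$[\Omega_1,{}_{p-1}Q]\le[U_2,Q]=1,\qquad[\mho_1,{}_{p-1}Q]\le[U_1,{}_{p-2}Q]\le U_3 .$$
Therefore
\begin{equation}\label{eq:two}
[\Omega_1\mho_1,{}_{p-1}X]\le U_3,\qquad[\Omega_1\mho_2,{}_{p-1}X]=1 .
\end{equation}
Let $A\le N$ be the normal closure of $a$ in $X$, and put $A_j=[A,{}_jX]$.

If $a^p=1$, then $A\le\Omega_1$. So $\mho_1(A_1)=1$, and $A_{p-1}=1$ by \eqref{eq:two}. Now \eqref{eq:HP} gives $(ag)^p=g^p$.

Conversely, assume $(ag)^p=g^p$. By \eqref{eq:HP}, $a^p$ lies in the normal subgroup $F=\mho_1(A_1)A_{p-1}$ of $X$. The regular group $A/F$ is generated by the conjugates of $aF$, so its exponent divides $p$. With Lemma~\ref{lemma:comm} this gives
$$\mho_1(A)\le F=[\mho_1(A),X]\,A_{p-1}.$$
As $X/A_{p-1}$ is nilpotent, it follows that $\mho_1(A)\le A_{p-1}$. Taking commutators with $X$ and using Lemma~\ref{lemma:comm} again, we get $\mho_1(A_j)\le[A_j,{}_{p-1}X]$ for all $j\ge0$.

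Suppose that $a^p\ne1$, and let $Y$ be the last of the groups $A_j$ not contained in $\Omega_1$. Then $[Y,X]\le\Omega_1$ and
\begin{equation}\label{eq:Y}
1\ne\mho_1(Y)\le[Y,{}_{p-1}X].
\end{equation}
We use \eqref{eq:Y} three times. First, $\mho_1(Y)\le[\Omega_1,{}_{p-2}X]\le U_2$, so $Y\le\Omega_1\mho_1$ by \eqref{eq:root}. Next, \eqref{eq:two} gives $\mho_1(Y)\le U_3$, so $Y\le\Omega_1\mho_2$ by \eqref{eq:root}. Finally, \eqref{eq:two} gives $\mho_1(Y)=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:orders}
Let $g\in P$ and $k\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $g^{p^k}$ centralises $N$, then $[N,g]\le\Omega_k$.
\item If $g^{p^{k+1}}$ centralises $N$, then for all $a\in N$
$$(ag)^{p^k}=g^{p^k}\iff a^{p^k}=1 .$$
\end{enumerate}
\end{prop}
\begin{proof}
Both parts are trivial for $k=0$. Lemma~\ref{lemma:quot} allows us to pass to the quotients $N/\Omega_j$.

(i) For $k=1$ we use induction on $|N|$. The inductive hypothesis for $N/\Omega_1$ gives $[N,g]\le\Omega_2$. For $x\in N$ put $a=x^{-1}gxg^{-1}\in N$. Then $(ag)^p=x^{-1}g^px=g^p$, so $a\in\Omega_1$ by Lemma~\ref{lemma:key}. Thus $g$ centralises $N/\Omega_1$.

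For $k\ge2$, the case $k=1$ shows that $g^{p^{k-1}}$ centralises $N/\Omega_1$. By induction on $k$, applied to $N/\Omega_1$, the element $g$ centralises $N/\Omega_k$.

(ii) We use induction on $k$. Write $(ag)^p=bg^p$ with $b\in N$. The inductive hypothesis for $g^p$ gives
$$(ag)^{p^k}=g^{p^k}\iff b\in\Omega_{k-1}\iff(ag)^p\equiv g^p\pmod{\Omega_{k-1}}.$$
By (i) we have $[N,g]\le\Omega_{k+1}$, so Lemma~\ref{lemma:key} applies to $N/\Omega_{k-1}$. It shows that the last congruence is equivalent to $a^p\in\Omega_{k-1}$, that is, to $a^{p^k}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:skew}]
Let $a$ have order $p^n>1$ in $(N,\circ)$. Then $\gamma_a^{p^n}=1$, so Proposition~\ref{prop:orders}(ii) applies to $g=\gamma_a$ both with $k=n$ and with $k=n-1$. By \eqref{eq:hol}, $a$ lies in $\Omega_n$ and not in $\Omega_{n-1}$. The last assertion of the theorem follows from Lemma~\ref{lemma:sparse}(i).
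\end{proof}

\section{Proof of Theorem~\ref{teo:main}}\label{sec:proofmain}

The remaining work concerns borderline modules, where individual orders may change but their distribution does not. We return to additive notation. In the first two subsections $p$ is odd, and $(N,+,\circ)$ is a $D$-brace on a borderline module.

\subsection{Elements of large order}

\begin{lemma}\label{lemma:large}
Let $k\ge2$ and $a\in N$. Then $(p^k)_\circ a=0$ if and only if $a\in\Omega_k$, and in this case $p^k\delta_a=0$.
\end{lemma}
\begin{proof}
Let $g=\gamma_a$ and $\delta=g-1$. We begin with two observations.

First, for $j\ge1$ the Ulm invariants of $N/\Omega_j$ are $m_{j+1},m_{j+2},\dots$. So $N/\Omega_j$ is a sparse module, and the results of Section~\ref{sec:proofskew} apply to the action of $g$ on it.

Second, $N$ is sparse in $N\rtimes\langle g^p\rangle$. For $c\ge1$ the condition of Definition~\ref{def:sparse} follows from $\dim_KU_c/U_{c+2}\le p-2$. For $c=0$, note that $g^p-1=\delta^p$ on $U_0$, and that $\delta^p$ kills the $(p-1)$-dimensional space $U_0/U_2$. This suffices because $p-2\ge1$.

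We now prove, for all $k\ge2$, that
\begin{equation}\label{eq:claims}
g^{p^k}=1\ \Rightarrow\ p^k\delta=0,\qquad\qquad g^{p^{k+1}}=1\ \Rightarrow\ \ker\nu_k(g)=\Omega_k .
\end{equation}
If $g^{p^k}=1$, then Proposition~\ref{prop:orders}(i) for $g^p$ shows that $g^p$ is trivial on $N/\Omega_{k-1}$. The same proposition for $g$ acting on $N/\Omega_{k-1}$ then gives $\delta N\subseteq\Omega_k$.

If $g^{p^{k+1}}=1$, then $\delta N\subseteq\Omega_{k+1}$ by the first implication. We have $\nu_k(g)=\nu_{k-1}(g^p)\nu_1(g)$, and $\ker\nu_{k-1}(g^p)=\Omega_{k-1}$ by Proposition~\ref{prop:orders}(ii). So $\nu_k(g)y=0$ if and only if $\nu_1(g)y\in\Omega_{k-1}$. By Lemma~\ref{lemma:key} for $N/\Omega_{k-1}$, this holds if and only if $y\in\Omega_k$. This proves \eqref{eq:claims}.

Let $p^n$ be the order of $a$ in $(N,\circ)$, so that $g^{p^n}=1$. If $n\le2$, the second implication with $k=2$ gives $a\in\Omega_2$. If $n\ge3$, the same implication with $k=n$ and $k=n-1$ shows that $a$ has additive order $p^n$. This proves the stated equivalence. The last assertion follows from the first implication in \eqref{eq:claims}.
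\end{proof}

\subsection{Elements of order $p$}
By Lemma~\ref{lemma:large}, the solutions of $p_\circ a=0$ lie in $H=\Omega_2$, which is a subgroup of both groups. Put
$$T=H\cap pN,\qquad S=pH=U_1 .$$
Since $m_2=0$, we have $S=U_2$, and hence $H=\Omega_1+T$. Moreover $|H|=|\Omega_1|\,|S|$. By Lemma~\ref{lemma:flag} there are $K$-subspaces
$$\Omega_1=V_0\supset V_1\supset\dots\supset V_{p-1}=S$$
with $\delta_xV_i\subseteq V_{i+1}$ for all $x\in N$ and $i\le p-2$. We set $V_i=0$ for $i\ge p$.

Let $a\in H$. From $p^2\delta_a=0$ we get $\delta_aS=0$ and $\delta_aT\subseteq S$. Thus $\delta_aV_i\subseteq V_{i+1}$ for all $i\ge0$. As $p\ge3$, it follows that
\begin{equation}\label{eq:H}
\delta_aH\subseteq V_1,\qquad\delta_a^{p-1}H\subseteq S,\qquad\delta_a^{p-1}(V_1+T)=0 .
\end{equation}
In particular $p\delta_aH=0$. So by \eqref{eq:power} the $p$-th power map of $(H,\circ)$ is
$$\Pi\colon H\to S,\qquad\Pi(a)=pa+\delta_a^{p-1}a .$$
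We will show that all its fibres have the same size.

For $x\in\Omega_3$, Lemma~\ref{lemma:large} gives $p_\circ x\in H$ and $p^3\delta_x=0$. Hence $\delta_xU_4=0$. Since $\dim_KS/U_4=m_3+m_4\le p-2$, we obtain
\begin{equation}\label{eq:S}
\delta_x^{p-1}S=0\qquad(x\in\Omega_3).
\end{equation}

\begin{lemma}\label{lemma:shift}
Let $x\in\Omega_3$ and $b=p_\circ x$. Then $\Pi(a\circ b)=\Pi(a)+pb$ for all $a\in H$.
\end{lemma}
\begin{proof}
On $\Omega_1$ we have $\delta_b=\gamma_x^p-1=\delta_x^p$. It follows that $\delta_bV_i\subseteq V_{i+2}$ for all $i$. This is clear for $i\le p-3$, and for $i\ge p-2$ it follows from $\delta_xV_i\subseteq S$ and \eqref{eq:S}.

Now $\delta_{a\circ b}=\delta_a+\gamma_a\delta_b$. In the expansion of its $(p-1)$-st power, every term involving $\gamma_a\delta_b$ maps $V_0$ into $V_p=0$. So $\delta_{a\circ b}^{p-1}$ and $\delta_a^{p-1}$ agree on $\Omega_1$. Both vanish on $T$ by \eqref{eq:H}, so they agree on $H$.

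Next, $(\Omega_3+pN)/(\Omega_1+pN)$ is a $K$-vector space of dimension $m_2+m_3\le p-2$. Hence $\delta_x^{p-2}x\in\Omega_1+pN$, and so $\delta_x^{p-1}x\in V_1+pN$. By \eqref{eq:power},
$$b\in(V_1+pN)\cap H=V_1+T .$$
This subgroup is $\gamma_a$-invariant, so $\delta_a^{p-1}\gamma_ab=0$ by \eqref{eq:H}. Also $p\gamma_ab=pb$, because $pb\in S$. Therefore
$$\Pi(a\circ b)=p(a+\gamma_ab)+\delta_a^{p-1}(a+\gamma_ab)=\Pi(a)+pb .\qedhere$$
\end{proof}

\begin{lemma}\label{lemma:gen}
The elements $p\,(p_\circ x)$, for $x\in\Omega_3$, generate $(S,+)$.
\end{lemma}
\begin{proof}
Let $l=\dim_KS/U_4\le p-2$. Lemma~\ref{lemma:flag}, applied to $S/U_4$ and to $U_4$, gives $K$-subspaces $S=F_0\supseteq F_1\supseteq\cdots$, eventually zero, with $F_l=U_4$ and $\delta_xF_i\subseteq F_{i+1}$ for all $x\in N$ and all $i$. By descending induction on $i$, it suffices to find for each $s\in F_i$ an $x\in\Omega_3$ with
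$$p\,(p_\circ x)\equiv s\pmod{F_{i+1}}.$$

As $S=U_2$, we can choose $x\in\Omega_3$ with $p^2x=s$. Put $y=px$ and $\delta=\delta_x$. By \eqref{eq:power},
$$p\,(p_\circ x)=s+\sum_{j=1}^{p-2}\frac1p\binom{p}{j+1}\delta^js+\delta^{p-1}y .$$
The middle sum lies in $F_{i+1}$, so it remains to show that $\delta^{p-1}y\in F_{i+1}$.

Let $d=\max(l-i,0)\le p-2$. Then $p\delta^dy=\delta^ds\in U_4$, say $p\delta^dy=p^4z$. The element $v=\delta^dy-p^3z$ lies in $\Omega_1\cap pN=S$. Since $p^3\delta=0$ and $p-1-d\ge1$, we have $\delta^{p-1}y=\delta^{p-1-d}v$.

If $i\le l$, this element lies in $F_{p-1-l+i}\subseteq F_{i+1}$. If $i>l$, then $d=0$ and it vanishes by \eqref{eq:S}.
\end{proof}

\begin{prop}\label{prop:border}
The groups $(N,+)$ and $(N,\circ)$ have the same number of elements of each order.
\end{prop}
\begin{proof}
Let $b$ be as in Lemma~\ref{lemma:shift}. For each $s\in S$, the permutation $a\mapsto a\circ b$ of $H$ carries $\Pi^{-1}(s)$ onto $\Pi^{-1}(s+pb)$. By Lemma~\ref{lemma:gen}, all the fibres of $\Pi$ over $S$ have the same size, which must be $|H|/|S|=|\Omega_1|$. So the equation $(p^k)_\circ a=0$ has $|\Omega_k|$ solutions for $k=1$. For $k\ge2$ the same holds by Lemma~\ref{lemma:large}.
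\end{proof}

\subsection{End of the proof}
Now $p$ is again an arbitrary prime.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
If $N$ is sparse, then every $D$-brace on $N$ preserves the order of each element, by Lemma~\ref{lemma:sparse}(ii) and Theorem~\ref{teo:skew}. The same is true for $N\cong K^{p-1}$: there $\delta_a^{p-1}=0$, so $p_\circ a=0$ for all $a$ by \eqref{eq:power}. This proves the ``if'' part of (2).

(a)$\Rightarrow$(b). The sparse case has just been settled. For $p=2$ the only borderline module is $K=K^{p-1}$, which has been settled too. For odd $p$, borderline modules are covered by Proposition~\ref{prop:border}.

(b)$\Rightarrow$(c). A finite abelian group is determined up to isomorphism by the number of its elements of each order.

(c)$\Rightarrow$(a). Suppose that (a) fails. By Lemma~\ref{lemma:summand}, $N\cong B\oplus C$ as a module, where $B$ is one of the algebras of Examples~\ref{ex:1} and~\ref{ex:2}. Give $C$ the zero multiplication, and $N$ the structure of the product algebra. Then $(N,\circ)\cong(B,\circ)\times(C,+)$ is abelian. Its number of elements of order dividing $p$ differs from that of $(B,+)\times(C,+)$, so (c) fails.

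It remains to prove the ``only if'' part of (2). If every $D$-brace on $N$ preserves orders, then $N$ is sparse or borderline by (1). A borderline module other than $K^{p-1}$ has a direct summand $K^{p-1}\oplus D/p^cD$. The algebra of Example~\ref{ex:3}, extended by the zero multiplication on a complement, then gives a $D$-brace on $N$ which changes the order of an element.
\end{proof}

\end{document}
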